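\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\p}{\partial}
\newcommand{\pbar}{\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\mSH}{m\mathrm{SH}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Siu's theorem for $m$-subharmonic functions]{Siu's Theorem for $m$-Subharmonic Functions with an Optimal Exceptional Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

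\begin{abstract}
Let $\vp$ be an $(m,\omega)$-subharmonic function on a compact K\"ahler manifold of dimension $n$. We show that the set where $\vp$ has a log pole of strength at least $c$ is the union of an analytic set of codimension less than $m$ and a set of finite $(2n-2m)$-dimensional Hausdorff measure. We also give a measure bound which is independent of $\vp$ and has the optimal exponent. This strengthens the Siu-type theorem of Chu and McCleerey, in which the analytic set is smooth and given in advance.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected compact K\"ahler manifold $(X^n,\omega)$, with distance function $d$, and an integer $2\leq m<n$. For an $(m,\omega)$-subharmonic function $\vp\in\mSH(X,\omega)$, we measure the log pole of $\vp$ at a point $x$ by:
\[
\nu(\vp,x):=\liminf_{z\to x}\frac{\vp(z)}{\log d(z,x)}\in[0,\infty],\qquad E_c(\vp):=\{\nu(\vp,\cdot)\geq c\}.
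\]
If $\vp$ is quasi-plurisubharmonic (quasi-psh), then $\nu$ is the usual Lelong number, and Siu's theorem \cite{Siu74} says that $E_c(\vp)$ is analytic for each $c>0$.

Chu-McCleerey \cite{CM22} found that part of this picture survives for $m$-sh functions. They showed that the strength of the log pole of $\vp$ is constant along any compact complex submanifold of codimension less than $m$, while in codimension $m$ it can vary freely. In their theorem the complex submanifold is a hypothesis. Here we obtain analyticity as a conclusion, and determine the size of the set where it fails. We write $\Ha^j$ for $j$-dimensional Hausdorff measure.

\begin{theorem}\label{main}
Let $\vp\in\mSH(X,\omega)$ and $c>0$.
\begin{enumerate}
\item Among the (possibly empty) analytic subsets of $X$ which lie in $E_c(\vp)$ and have all their components of codimension less than $m$, there is a largest one, $A_c(\vp)$.
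\item We have $\Ha^{2n-2m}\big(E_c(\vp)\setminus A_c(\vp)\big)<\infty$.
\item There is a constant $C$, depending only on $(X,\omega)$, such that:
\[
\Ha^{2n-2m}\big(E_c(\vp)\setminus A_b(\vp)\big)\leq\frac{C}{(c-b)^m}\quad\text{for all }0<b<c.
\]
\end{enumerate}
\end{theorem}

For $m=n$, parts (1) and (2) would be exactly Siu's theorem on $X$, since $\Ha^0$ is the counting measure. Part (3) plays the role of Demailly's self-intersection inequality \cite{Dem92}. We also recover \cite[Theorem 1.4]{CM22}, and extend it to singular subvarieties:

\begin{corollary}\label{constancy}
Let $\vp\in\mSH(X,\omega)$, and let $Y\subsetneq X$ be an irreducible analytic set of codimension less than $m$. Then $\nu(\vp,Y):=\inf_Y\nu(\vp,\cdot)$ is finite, and:
\[
\liminf_{\substack{z\to x\\ z\notin Y}}\frac{\vp(z)}{\log d(z,Y)}=\nu(\vp,Y)\quad\text{for every }x\in Y.
\]
Moreover, $\nu(\vp,\cdot)=\nu(\vp,Y)$ on $Y$ away from countably many proper analytic subsets of $Y$ and a set of $\sigma$-finite $\Ha^{2n-2m}$-measure.
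\end{corollary}

The exceptional set in Theorem \ref{main} can have positive measure without being analytic, and the exponent in (3) cannot be lowered. This follows by rescaling a flat version of the localized weights of \cite{CM22}:

\begin{proposition}\label{sharp}
Let $X=\C^n/(\mathbb{Z}+\sqrt{-1}\mathbb{Z})^n$ with its standard metric, and let $F$ be any compact subset of the subtorus $\{z_1=\dots=z_m=0\}$. There are $\delta>0$ and $\vp_1,\vp_2,\ldots\in\mSH(X,\omega)$ such that $A_b(\vp_N)=\emptyset$ for all $b>0$, $E_\delta(\vp_1)=F$, and:
\[
\Ha^{2n-2m}(E_c(\vp_N))=(\delta/c)^m\,\Ha^{2n-2m}(F)\quad\text{for }c=\delta N^{-2}.
\]
\end{proposition}

Most earlier work on Lelong numbers of $m$-sh functions compares $\vp$ with the fundamental solution $-|z|^{2-2n/m}$, a much stronger singularity. The upper level sets are then discrete \cite{HL18}; see also \cite{DK18}, and \cite{KG26} for slicing. For the real Hessian operator, singularities are controlled by the potential estimates of Labutin \cite{Lab02}, and there is no counterpart of the analytic set $A_c$. Recently, Pang-Sun-Wang-Zhou \cite{PSWZ26} proved B\l ocki's conjecture \cite{Bl05} on the optimal integrability of $m$-sh functions, and Dinh-Nguyen-Nguyen \cite{DNN26} studied Siu's theorem for positive pluriharmonic currents. In the latter work closedness is relaxed, whereas our currents are closed but not positive.

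The proof of Theorem \ref{main} has two main ingredients. The first is a sequence of $k\omega$-psh functions $w_k$ which approximate $\vp$, with an error whose $p$-Hessian mass is $O(k^{p-m})$. Siu's theorem for the $w_k$ provides the analytic sets. We construct the $w_k$ from an auxiliary Monge-Amp\`ere equation and the arithmetic-geometric mean inequality, a combination familiar from \cite{DK14, Pop16}.

The second ingredient is what gives finite measure in the critical dimension. It says that, where $\vp$ is more singular than $w_k$, the Riesz potential of a Hessian measure must diverge logarithmically (Proposition \ref{potential}). A Lelong-Jensen formula identifies this potential with an energy relative to a metric modelled on $\ddbar\log|z|^2$. The energy has no obvious sign, because $\vp$ need not even be subharmonic for the new metric. However, positivity is lost only in the radial direction, and we show that a defect of rank one can be removed at no cost in energy (Lemma \ref{Morse}). This is in the spirit of Demailly's Morse inequality for index at most one \cite{Dem85} and of Donaldson's treatment of the Wess-Zumino-Witten functional \cite{Don99}.

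We use the compactness of $X$ throughout, and we do not know whether (1) and (2) have local analogues on non-compact manifolds.

The paper is organized as follows. Section \ref{section_background} collects the known results we need. In Section \ref{section_approx} we construct the quasi-psh approximations, and in Section \ref{section_energy} we prove the potential estimate. The three results above are shown in Section \ref{section_Siu}.

\section{Background and Notation}\label{section_background}

We set $s:=n-m\geq1$. The letter $r$ denotes a small radius, and we always write $t:=|\log r|$. For a function $f$ and a positive measure $\mu$, we define:
\[
M_rf(x):=\sup_{B(x,r)}f,\qquad U_r\mu(x):=\int_X\frac{d\mu(z)}{(d(x,z)+r)^{2s}}.
\]
Then $\nu(\vp,x)=\liminf_{r\to0}(-M_r\vp(x)/t)$, so the sets $E_c(\vp)$ are Borel. Constants $C$ depend only on $(X,\omega)$, unless a subscript indicates otherwise. The phrase ``for small $r$'' allows dependence on all data fixed beforehand. We fix a finite atlas and a small $r_0>0$ such that each ball $B(x,3r_0)$ lies in a chart.

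\subsection{The Complex Hessian Operator}

For a K\"ahler form $\alpha$, let $\Gamma^p(\alpha)$ be the open cone of smooth real $(1,1)$-forms $\chi$ with $\chi^j\wedge\alpha^{n-j}>0$ for $1\leq j\leq p$. By G\aa rding's theory (see \cite{Bl05}), the form $\chi_1\wedge\dots\wedge\chi_{p-1}\wedge\alpha^{n-p}$ is positive definite if all $\chi_i\in\Gamma^p(\alpha)$, and restriction to a complex hyperplane maps $\Gamma^p$ into $\Gamma^{p-1}$.

Let $\theta$ be a positive constant multiple of $\omega$, and write $\theta_u:=\theta+\ddbar u$. A quasi-subharmonic function $u\not\equiv-\infty$ is $(m,\theta)$-sh if $\theta_u\wedge\chi_1\wedge\dots\wedge\chi_{m-1}\wedge\omega^{s}\geq0$ for all $\chi_i\in\Gamma^m(\omega)$. We use the following facts from \cite{LN15} and \cite[Sections 2 and 3]{LN19}.

\begin{itemize}
\item Each $(m,\theta)$-sh function $u$ is a decreasing limit of smooth functions $u_j$ with $\theta_{u_j}\in\Gamma^m(\omega)$. This includes the case $m=n$. If $u$ is continuous, the convergence is uniform.
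\item Mixed Hessian measures of continuous $(m,\theta)$-sh functions are positive, local, and weakly continuous under uniform convergence. Their total masses do not depend on the functions.
\item If $u,v$ are continuous and $(m,\theta)$-sh, and $0\leq j\leq p\leq m$, then:
\begin{equation}\label{comparison}
\int_{\{u<v\}}\theta_v^j\wedge\theta_u^{p-j}\wedge\omega^{n-p}\leq\int_{\{u<v\}}\theta_u^p\wedge\omega^{n-p}.
\end{equation}
\item For such $u,v$, the largest $(m,\theta)$-sh function $h\leq\min(u,v)$ is continuous. Its Hessian measure $\theta_h^m\wedge\omega^s$ is carried by $\{h=u\}\cup\{h=v\}$. It is bounded by that of $u$ on the first set and by that of $v$ on the second.
\end{itemize}

For smooth $u,v$ with $\theta_u,\theta_v\in\Gamma^p(\alpha)$, Stokes' theorem gives \eqref{comparison} with $\alpha^{n-p}$ in place of $\omega^{n-p}$. We also need two existence theorems.

\begin{theorem}[{\cite[Theorem 4]{Yau78}}]\label{Yau}
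Let $G>0$ be smooth on $X\times\R$ and non-decreasing in the second variable. If $\int_XG(\cdot,\psi)\theta^n=\int_X\theta^n$ for some smooth $\psi$, then there is a smooth $u$ with $\theta_u>0$ and $\theta_u^n=G(\cdot,u)\theta^n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 9.2]{PSWZ25}, building on \cite{Sze18}}]\label{Hessian_equation}
Let $\chi\in\Gamma^p(\alpha)$, not necessarily closed. For any smooth volume form $\Omega$ and $N>0$, there is a unique smooth $u$ with $\chi+\ddbar u\in\Gamma^p(\alpha)$ and $(\chi+\ddbar u)^p\wedge\alpha^{n-p}=e^{Nu}\Omega$.
\end{theorem}

\subsection{Quasi-psh Functions and Analytic Sets}

We refer to \cite{Dem12} for the following facts. If $w$ is $K\omega$-psh, then $-M_rw(x)/t\to\nu(w,x)\leq CK$, and $E_b(w)$ is analytic for $b>0$. Convexity of local suprema in $\log r$ and Harnack's inequality give, uniformly in $x$ and small $r$:
\begin{equation}\label{psh_facts}
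\begin{gathered}
M_rw(x)\leq-\nu(w,x)t+C_w,\\
w\geq M_rw(x)-C_w\ \text{ on three quarters of }B(x,r).
\end{gathered}
\end{equation}
Fractions of a set always refer to its volume. By Lelong's monotonicity formula, a closed positive current of bidimension $(l,l)$ and unit mass in $B(x,r_0)$ has mass at most $C\rho^{2l}$ in $B(x,\rho)$, for $\rho\leq r_0$. An analytic set of pure dimension $l$ through $x$ has volume at least $C^{-1}\rho^{2l}$ there.

Let $Y\subsetneq X$ be analytic. By \cite[Lemma 2.1]{DP04}, local generators $f_{ij}$ of its ideal can be glued, using cutoffs $\zeta_i$, into a smooth function
\[
h_Y=\sum\zeta_i^2|f_{ij}|^2\leq\tfrac12
\]
which vanishes exactly on $Y$ and satisfies $\ddbar\log(h_Y+\delta)\geq-C_Y\omega$ for all $\delta>0$. We put $h_\emptyset=\frac12$ and $d(\cdot,\emptyset)=\infty$.

\begin{lemma}\label{Lojasiewicz}
Let $w$ be quasi-psh and $b,\e>0$. There is a $\kappa\in(0,1)$ such that, for small $r$, we have $M_rw\geq-(b+\e)t$ on $\{d(\cdot,E_b(w))\geq r^\kappa\}$.
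\end{lemma}

\begin{proof}
The claim is local, so suppose that $w$ is psh on a coordinate ball. Fix $l>2n/\e$ and an orthonormal basis $(g_i)$ of the holomorphic functions in $L^2(e^{-2lw})$. On a smaller ball, \cite[Proposition 3.1]{Dem92} gives:
\[
lw-O(1)\leq\tfrac12\log\sum|g_i|^2\leq lM_{r/2}w+nt+O(1).
\]
By the first inequality, the common zeros of the derivatives $D^\beta g_i$ with $|\beta|<lb$ lie in $E_b(w)$. Locally, finitely many of these derivatives define the same zero set. By the \L ojasiewicz inequality, there is an $N$, independent of $\kappa$, such that if $d(x,E_b(w))\geq r^\kappa$, then one of them satisfies $\log|D^\beta g_i(x)|\geq-\kappa Nt-O(1)$. Cauchy's estimate and the second inequality now give $lM_rw(x)\geq-(lb+n+\kappa N)t-O(1)$. It remains to take $\kappa$ small.
\end{proof}

\subsection{Hausdorff Measure}

\begin{lemma}\label{Frostman}
Let $\mu_r$ be positive measures of mass at most $M$, and let $S$ be a Borel set on which $\liminf_{r\to0}U_r\mu_r/t\geq a>0$. Then $\Ha^{2s}(S)\leq CM/a$.
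\end{lemma}

\begin{proof}
By the Besicovitch-Davies theorem \cite[2.10.48]{Fed69}, we may assume that $S$ is compact and has finite measure. By the upper density theorem \cite[2.10.19]{Fed69} and Egorov's theorem, after discarding a subset of arbitrarily small measure, $\sigma:=\Ha^{2s}|_S$ satisfies $\sigma(B(z,\rho))\leq C\rho^{2s}$ for all $z$ and all $\rho$ below a fixed radius. Thus $U_r\sigma\leq Ct+C_S$. Fatou's lemma and Fubini's theorem give:
\[
a\,\sigma(S)\leq\liminf_{r\to0}\frac1t\int_XU_r\sigma\,d\mu_r\leq CM.\qedhere
\]
\end{proof}

\section{Construction of Quasi-psh Approximations}\label{section_approx}

\subsection{An inequality for symmetric polynomials}

Let $\sigma_j$ be the elementary symmetric polynomials, with $\sigma_0=1$. For $\lambda\in\R^n$, write $(\lambda|i)$ for $\lambda$ with its $i$-th entry removed, and set:
\[
Q:=\sum_{j=0}^{m-1}\sigma_j(\lambda),\qquad Q_i:=\sum_{j=0}^{m-1}\sigma_j(\lambda|i).
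\]

\begin{lemma}\label{algebra}
If $\sigma_1(\lambda),\dots,\sigma_m(\lambda)>0$, then $\prod_{i=1}^nQ_i\geq Q^{n-1}$.
\end{lemma}

\begin{proof}
Put $q=m-1$ and $a_{ij}=\sigma_j(\lambda|i)$, which is positive for $0\leq j\leq q$. The function $\Phi=\sum_i\log Q_i-(n-1)\log Q$ vanishes at $\lambda=0$, so it suffices to show that $D\Phi\geq0$, where $D=\sum_i\lambda_i\,\p/\p\lambda_i$. Define:
\[
P=qQ-DQ>0,\quad P_i=qQ_i-DQ_i,\quad S_i=\sum_{j<q}a_{ij},\quad R_i=\sum_{j<q}(q-1-j)a_{ij}.
\]
Since $\sigma_j(\lambda)=a_{ij}+\lambda_ia_{i,j-1}$, we have:
\[
Q_i=S_i+a_{iq},\quad P_i=R_i+S_i,\quad Q=Q_i+\lambda_iS_i,\quad P=P_i+\lambda_iR_i.
\]
It follows that $DQ=\sum_i\lambda_iS_i$ and:
\begin{equation}\label{ratio}
\frac{P_i}{Q_i}-\frac PQ=\frac{\lambda_i(S_i^2-a_{iq}R_i)}{QQ_i}.
\end{equation}
Now $D\Phi=DQ/Q-\sum_i(P_i/Q_i-P/Q)$. Using \eqref{ratio} twice, along with $\sum_i\lambda_ia_{iq}=m\sigma_m$, we get:
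\[
Q\,D\Phi=\sum_i\lambda_ia_{iq}\frac{P_i}{Q_i}=m\sigma_m\frac PQ+\sum_i\frac{\lambda_i^2a_{iq}(S_i^2-a_{iq}R_i)}{QQ_i}.
\]
By Newton's inequalities, the positive sequence $a_{i0},\dots,a_{iq}$ is log-concave. So for $0\leq j<q$, we have $a_{ik}a_{il}\geq a_{iq}a_{ij}$ for each of the $q-1-j$ pairs $k,l<q$ with $k+l=q+j$. Summing gives $S_i^2\geq a_{iq}R_i$, and hence $D\Phi\geq0$.
\end{proof}

\subsection{The approximations}

\begin{proposition}\label{approximation}
There is a $k_0=k_0(X,\omega)$ with the following property. Let $u$ be smooth with $\omega_u\in\Gamma^m(\omega)$, let $k\geq k_0$, and put $\theta=2k\omega$. Then there is a continuous $k\omega$-psh function $w$ such that, for $0\leq p\leq m$:
\begin{gather}
\theta_u^p\wedge\omega^{n-p}\leq\theta_w^p\wedge\omega^{n-p}\quad\text{on }\{w=u\},\label{contact}\\
\int_{\{w\neq u\}}\theta_w^p\wedge\omega^{n-p}\leq\int_{\{w\neq u\}}\theta_u^p\wedge\omega^{n-p}\leq Ck^{p-m}.\label{small_mass}
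\end{gather}
\end{proposition}

\begin{proof}
Put $\tau=1/(k-1)$ and $\beta=\tau\omega_u$, and let $\lambda$ be the eigenvalues of $\beta$ with respect to $\omega$. With $V=\int_X\omega^n$, we have $\int_X\sigma_j(\lambda)\omega^n=\binom nj\tau^jV$. Hence:
\begin{equation}\label{deficit}
0<(1+\tau)^nV-\int_XQ\,\omega^n\leq Ck^{-m}.
\end{equation}
Let $N\geq1$. Since $Q\geq1$ and $1+\tanh$ takes every value in $(0,2)$, for large $k$ we can apply Theorem \ref{Yau}, in the class of $(1+\tau)\omega$ and to the unknown $f+\tau u$. This gives a smooth $f=f_N$ with:
\[
\eta:=\omega+\beta+\ddbar f>0,\qquad\eta^n=FQ\,\omega^n,\qquad F:=1+\tanh(Nf).
\]

Consider the closed positive form $T=\sum_{j=1}^mj\binom nj\beta^{j-1}\wedge\omega^{n-j}$. In a unitary frame diagonalizing $\beta$, the arithmetic-geometric mean inequality, Hadamard's inequality and Lemma \ref{algebra} give:
\[
\eta\wedge T=\sum_iQ_i\eta_{i\overline i}\,\omega^n\geq n\Big(FQ\prod_iQ_i\Big)^{1/n}\omega^n\geq nF^{1/n}Q\,\omega^n.
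\]
On the other hand:
\[
(\omega+\beta)\wedge T=\sum_i(1+\lambda_i)Q_i\,\omega^n=(nQ+m\sigma_m)\,\omega^n.
\]
By Stokes' theorem, $\int_{\{f>0\}}\ddbar f\wedge T\leq0$. As $n(F^{1/n}-1)\geq\log F\geq(F-1)/2$ on $\{f>0\}$, subtracting the last two displays shows that:
\[
\int_X(F-1)_+Q\,\omega^n\leq2m\int_X\sigma_m\,\omega^n\leq Ck^{-m}.
\]
By \eqref{deficit}, $\int_X(F-1)Q\,\omega^n>0$, so the negative part of $F-1$ obeys the same bound. Thus:
\begin{equation}\label{tanh}
\int_X|\tanh(Nf_N)|\,Q\,\omega^n\leq Ck^{-m}.
\end{equation}

We now let $N\to\infty$, with $u$ and $k$ fixed. The densities $FQ$ are uniformly bounded, so the functions $f_N-\sup f_N$ are uniformly H\"older continuous \cite{Ko08}. If $k_0$ is large, \eqref{tanh} shows that $|f_N|\leq1$ somewhere. Hence a subsequence converges uniformly to some $f_\infty$. The function $w:=u+f_\infty/\tau$ is continuous and $k\omega$-psh, and $\int_{\{w\neq u\}}Q\,\omega^n\leq Ck^{-m}$ by Fatou's lemma. In other words:
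\[
\int_{\{w\neq u\}}\omega_u^j\wedge\omega^{n-j}\leq Ck^{j-m}
\]
for $j<m$. This is trivially true for $j=m$ also. Expanding $\theta_u=(2k-1)\omega+\omega_u$ gives the second inequality in \eqref{small_mass}.

If the Laplacian of a locally integrable function is a measure, then its absolutely continuous part vanishes almost everywhere on each level set of the function \cite[Theorem 1.1]{APR20}. Apply this to $w-u$ in a chart, using the Laplacians of finitely many constant Hermitian metrics whose inverses span the Hermitian matrices. We find that the absolutely continuous part $(\theta_w)_{ac}$ equals $\theta_u$ almost everywhere on $\{w=u\}$. Mollifying local potentials and using Fatou's lemma gives $\theta_w^p\wedge\omega^{n-p}\geq(\theta_w)_{ac}^p\wedge\omega^{n-p}$, which proves \eqref{contact}. The first inequality in \eqref{small_mass} follows, since the two measures have the same total mass.
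\end{proof}

A first consequence is that Hessian measures of order less than $m$ cannot concentrate where a potential is large.

\begin{corollary}\label{nonconcentration}
Let $v_r\in\mSH(X,\omega)$ be continuous, let $\mu_r$ be positive measures of uniformly bounded mass, and let $G_r$ be open sets with $\inf_{G_r}U_r\mu_r\to\infty$ as $r\to0$. Then $\int_{G_r}\omega_{v_r}^p\wedge\omega^{n-p}\to0$ for $0\leq p<m$.
\end{corollary}

\begin{proof}
Let $u$ and $w$ be as in Proposition \ref{approximation}, and put $\sigma=\theta_w^p\wedge\omega^{n-p}$. The current $\theta_w^p$ is closed and positive, so $\sigma(B(z,\rho))\leq Ck^p\rho^{2(n-p)}$. Since $n-p>s$, we get $U_r\sigma\leq Ck^p$. Then \eqref{contact}, \eqref{small_mass} and Fubini's theorem give:
\[
\int_{G_r}\omega_u^p\wedge\omega^{n-p}\leq Ck^{p-m}+\sigma(G_r)\leq Ck^{p-m}+\frac{Ck^p\mu_r(X)}{\inf_{G_r}U_r\mu_r}.
\]
As $G_r$ is open, this bound passes to $v_r$ by uniform approximation. Let $r\to0$ and then $k\to\infty$.
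\end{proof}

\section{A Lelong-Jensen Inequality}\label{section_energy}

\subsection{Metrics concentrated at a point}

\begin{lemma}\label{metric}
There is an $a_0=a_0(X,\omega)$ such that, for all small $r$ and all $x\in X$, there is a smooth function $-3t\leq\gamma\leq0$ for which $\alpha:=a_0\omega+\ddbar\gamma$ has the following properties.
\begin{enumerate}
\item $\alpha\geq\omega$ on $X$, and $\alpha\geq C^{-1}r^{-2}\omega$ on $B(x,r)$.
\item For $2\leq l\leq n$, we have $\alpha^l=a_0^l\omega^l-\ddbar H_l\wedge\omega^{l-1}$, where $H_l$ is smooth, supported in $B(x,r_0/2)$, and $0\leq H_l\leq C(d(x,\cdot)+r)^{2-2l}$.
\item There is a smooth $(1,1)$-form $\beta\geq0$ with $\beta\wedge\beta=0$ such that, for each $\chi\in\Gamma^m(\omega)$, we have $\chi+\Lambda\beta\in\Gamma^{m-1}(\alpha)$ for all large $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In holomorphic normal coordinates at $x$, write $\omega=\ddbar\varrho$ with $\varrho=|z|^2+O(|z|^4)$, uniformly in $x$. Then $\sqrt{-1}\p\varrho\wedge\pbar\varrho\leq(\varrho+C\varrho^2)\omega$. Fix a cutoff $0\leq\zeta\leq1$ on $[0,\infty)$ with small support, equal to $1$ near $0$, and set:
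\[
a(y)=a_0+\frac{\zeta(y)}{y+r^2},\qquad\gamma=-\int_\varrho^\infty(a-a_0)\,dy,\qquad H_l=\int_\varrho^\infty(a^l-a_0^l)\,dy,
\]
extending $\gamma$ and $H_l$ by zero. Let $\beta$ be $\sqrt{-1}\p\varrho\wedge\pbar\varrho$ multiplied by a cutoff equal to $1$ on the support of $\zeta(\varrho)$. Then $\alpha=a\omega+a'\beta$, where $a$ and $a'$ are evaluated at $\varrho$. Since $\beta\wedge\beta=0$, the identity in (2) follows by expanding both sides. The bounds on $\gamma$ and $H_l$ are immediate.

On the neighborhood of $x$ where $\zeta(\varrho)=1$, we have:
\[
\alpha\geq\Big(a_0+\frac1{\varrho+r^2}-\frac{\varrho+C\varrho^2}{(\varrho+r^2)^2}\Big)\omega\geq\Big(a_0-C+\frac{r^2}{(\varrho+r^2)^2}\Big)\omega.
\]
Elsewhere $\ddbar\gamma$ is uniformly bounded. So (1) holds if $a_0$ is large.

At points where $\beta=0$, the form $\alpha$ is a multiple of $\omega$, and (3) is clear. At other points, for $1\leq j\leq m-1$:
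\[
(\chi+\Lambda\beta)^j\wedge\alpha^{n-j}=\chi^j\wedge\alpha^{n-j}+j\Lambda a^{n-j}\,\beta\wedge\chi^{j-1}\wedge\omega^{n-j},
\]
and the coefficient of $\Lambda$ is strictly positive. The sets where the conclusion of (3) holds are therefore open, increase with $\Lambda$, and cover $X$. We conclude by compactness.
\end{proof}

\begin{corollary}\label{mean_value}
Let $f\geq0$ be $(m,\delta\omega)$-sh, and let $W\ni x$ be an analytic subset of $B(x,r_0)$ of pure dimension $l>s$. Then $f(x)\leq C\int_W(f+\delta)\,\omega^l$.
\end{corollary}

\begin{proof}
We may assume that $W$ has finite volume and $f$ is smooth. As $W$ has codimension less than $m$, we have $(\delta\omega+\ddbar f)\wedge\omega^{l-1}\geq0$ on its regular part. By Lemma \ref{metric}(2) and Lelong's upper volume bound:
\[
\int_Wf\alpha^l\leq a_0^l\int_Wf\omega^l+\delta\int_WH_l\,\omega^l\leq C\int_W(f+\delta)\,\omega^l.
\]
By Lemma \ref{metric}(1) and the lower volume bound, the left side is at least $C^{-1}\inf_{B(x,r)}f$. Let $r\to0$.
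\end{proof}

\subsection{Removing a defect of rank one}

Given K\"ahler forms $\theta$ and $\alpha$, define for any smooth function $u$:
\[
\En(u):=\frac1m\sum_{j=0}^{m-1}\int_Xu\,\theta_u^j\wedge\theta^{m-1-j}\wedge\alpha^{s+1}.
\]
Integration by parts shows that the first variation of $\En$ is $\theta_u^{m-1}\wedge\alpha^{s+1}$, and that:
\begin{equation}\label{cocycle}
m\big(\En(v)-\En(u)\big)=\sum_{j=0}^{m-1}\int_X(v-u)\,\theta_v^j\wedge\theta_u^{m-1-j}\wedge\alpha^{s+1}.
\end{equation}
These formulas require no positivity of $\theta_u$ or $\theta_v$. The next proof uses the exponential penalization of Berman \cite{Ber19}.

\begin{lemma}\label{Morse}
Let $\beta\geq0$ be a smooth $(1,1)$-form with $\beta\wedge\beta=0$. Suppose that $h$ is smooth and $\theta_h+\Lambda\beta\in\Gamma^{m-1}(\alpha)$ for some $\Lambda>0$. Then for each $\delta>0$ there is a smooth function $u\leq h$ with:
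\[
\theta_u\in\Gamma^{m-1}(\alpha)\quad\text{and}\quad\En(u)\geq\En(h)-\delta.
\]
\end{lemma}

\begin{proof}
Put $\Omega=(\theta_h+\Lambda\beta)^{m-1}\wedge\alpha^{s+1}$, and let $N>0$. For $0\leq\tau\leq\Lambda$ the form $\theta+\tau\beta$ is positive, so Theorem \ref{Hessian_equation} gives a unique smooth $u_\tau$ with:
\[
\chi_\tau:=\theta+\tau\beta+\ddbar u_\tau\in\Gamma^{m-1}(\alpha),\qquad\chi_\tau^{m-1}\wedge\alpha^{s+1}=e^{N(u_\tau-h)}\Omega.
\]
By uniqueness, $u_\Lambda=h$. The linearized operator is elliptic with a strictly negative zeroth order term, so it is invertible, and $u_\tau$ depends smoothly on $\tau$. Differentiating in $\tau$ gives:
\[
(m-1)(\beta+\ddbar\dot u_\tau)\wedge\chi_\tau^{m-2}\wedge\alpha^{s+1}=N\dot u_\tau\,e^{N(u_\tau-h)}\Omega.
\]
The left side is non-negative at a minimum of $\dot u_\tau$. Hence $\dot u_\tau\geq0$ and $u_0\leq h$. Since $\beta\wedge\beta=0$, we also have:
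\[
\theta_{u_\tau}^{m-1}\wedge\alpha^{s+1}=\big(\chi_\tau^{m-1}-(m-1)\tau\beta\wedge\chi_\tau^{m-2}\big)\wedge\alpha^{s+1}\leq e^{N(u_\tau-h)}\Omega.
\]
Therefore:
\[
\frac d{d\tau}\En(u_\tau)\leq\int_X\dot u_\tau\,e^{N(u_\tau-h)}\Omega=\frac1N\frac d{d\tau}\int_Xe^{N(u_\tau-h)}\Omega.
\]
Integrating in $\tau$ gives $\En(h)-\En(u_0)\leq N^{-1}\int_X\Omega$. Take $u=u_0$ with $N$ large.
\end{proof}

\subsection{The potential estimate}

It will be important that the constants in the following statement do not depend on $K$.

\begin{proposition}\label{potential}
There are $C_0,r_1>0$, depending only on $(X,\omega)$, with the following property. Let $\e,M>0$, $r<r_1$, $K\geq C_0(\e+M\e^{1-m})$, and $\theta=2K\omega$. Suppose that $f$ is $(m,\theta)$-sh, $g$ is $K\omega$-psh, both are continuous, and:
\[
\int_{\{f<g\}}\theta_f^m\wedge\omega^s\leq M.
\]
Then there is a positive measure $\mu$ of mass at most $M$ such that
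\[
U_r\mu(x)\geq C^{-1}\e^mt
\]
at every point $x$ for which $f\leq g-\e t$ on at least half of $B(x,r)$.
\end{proposition}

\begin{proof}
Replace $f$ by $\max(f,g-\e t)$. This changes neither $f$ near $\{f\geq g\}$ nor its total Hessian mass, so the hypothesis is preserved. Let $h$ be the largest $(m,\theta)$-sh function below $\min(f,g)$, so that $g-\e t\leq h\leq g$. Let $\mu$ be the restriction of $\theta_h^m\wedge\omega^s$ to $\{h<g\}$. The properties of this envelope recalled in Section \ref{section_background} give:
\begin{equation}\label{mu}
\mu(X)\leq M,\qquad(\theta_h^m-\theta_g^m)\wedge\omega^s\leq\mu.
\end{equation}
Since $\theta_g\geq K\omega$, the comparison principle \eqref{comparison} shows that, for $0\leq j<m$:
\begin{equation}\label{lower_order}
\int_X(g-h)\,\theta_g^j\wedge\theta_h^{m-1-j}\wedge\omega^{s+1}\leq\frac{\e t}K\int_{\{h<g\}}\theta_g^{j+1}\wedge\theta_h^{m-1-j}\wedge\omega^s\leq\frac{\e tM}K.
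\end{equation}

Fix $x$ as in the statement, and let $\gamma$ and $\alpha$ be given by Lemma \ref{metric}. Choose smooth $K\omega$-psh functions $g_i\to g$ and smooth functions $h_i\to h$ with $\theta_{h_i}\in\Gamma^m(\omega)$, both converging uniformly. After subtracting small constants, we may assume that $h_i\leq g_i$, and that $h_i\leq g_i-\frac34\e t$ on half of $B(x,r)$. By \eqref{cocycle}, Lemma \ref{metric}(2) and integration by parts:
\begin{align*}
m\big(\En(g_i)-\En(h_i)\big)={}&a_0^{s+1}\sum_{j=0}^{m-1}\int_X(g_i-h_i)\,\theta_{g_i}^j\wedge\theta_{h_i}^{m-1-j}\wedge\omega^{s+1}\\
&+\int_XH_{s+1}\,(\theta_{h_i}^m-\theta_{g_i}^m)\wedge\omega^s.
\end{align*}
Using \eqref{mu} and \eqref{lower_order}, we obtain:
\begin{equation}\label{upper}
\limsup_{i\to\infty}\big(\En(g_i)-\En(h_i)\big)\leq C\frac{\e tM}K+CU_r\mu(x).
\end{equation}

We now bound the same quantity from below. By Lemma \ref{metric}(3), we can apply Lemma \ref{Morse} to $h_i$ with any $\delta>0$. Let $u\leq h_i$ be the resulting function, and put:
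\[
\psi=g_i+\frac\e{12}\gamma-\frac{\e t}4.
\]
Then $g_i-\frac12\e t\leq\psi\leq g_i-\frac14\e t$, so $\{u<\psi\}$ contains half of $B(x,r)$. If $C_0\geq a_0$, we also have $\theta_\psi\geq\frac\e{12}\alpha$. Both $\theta_u$ and $\theta_{g_i}$ lie in $\Gamma^{m-1}(\alpha)$, so every term of \eqref{cocycle} for this pair is non-negative. The comparison principle with respect to $\alpha$ and Lemma \ref{metric}(1) now give:
\begin{align*}
m\big(\En(g_i)-\En(u)\big)&\geq\frac{\e t}4\int_{\{u<\psi\}}\theta_u^{m-1}\wedge\alpha^{s+1}\geq\frac{\e t}4\int_{\{u<\psi\}}\theta_\psi^{m-1}\wedge\alpha^{s+1}\\
&\geq\frac{\e t}4\Big(\frac\e{12}\Big)^{m-1}\int_{\{u<\psi\}}\alpha^n\geq C^{-1}\e^mt.
\end{align*}
As $\En(h_i)\leq\En(u)+\delta$ and $\delta$ is arbitrary, $\En(g_i)-\En(h_i)\geq C^{-1}\e^mt$. If $C_0$ is large, the first term on the right of \eqref{upper} is at most half of this lower bound, and the proposition follows.
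\end{proof}

\section{Siu's Theorem}\label{section_Siu}

Fix $\vp\in\mSH(X,\omega)$, normalized so that $\vp\leq-1$, and smooth functions $u_j\searrow\vp$ with $\omega_{u_j}\in\Gamma^m(\omega)$. For each integer $k\geq k_0$, let $w_{k,j}$ be the function associated to $u_j$ by Proposition \ref{approximation}. After increasing $k_0$, \eqref{small_mass} shows that $w_{k,j}=u_j$ on half of $X$. Since $u_j$ and $w_{k,j}-\sup w_{k,j}$ are bounded in $L^1$ for fixed $k$, the numbers $\sup w_{k,j}$ are bounded. So along a subsequence in $j$, which we fix, $w_{k,j}$ converges almost everywhere to a $k\omega$-psh function $w_k$.

\subsection{Comparing the singularities of $\vp$ and $w_k$}

We first control the set where $\vp$ is more singular than $w_k$.

\begin{lemma}\label{forward}
For each $\e>0$ there is an integer $k(\e)\leq C(\e+\e^{1-m})$ with the following property. For each $k\geq k(\e)$ and small $r$, there is a positive measure $\mu_{k,r}$ of mass at most $C$ such that:
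\[
U_r\mu_{k,r}\geq C^{-1}\e^mt\quad\text{on }\{M_r\vp\leq M_rw_k-2\e t\}.
\]
\end{lemma}

\begin{proof}
By \eqref{small_mass} with $p=m$, Proposition \ref{potential} applies with $f=u_j$, $g=w_{k,j}$, $K=k$ and $M=C$, once $k\geq k(\e)$. Let $\mu_{k,r}$ be a weak limit point of the resulting measures as $j\to\infty$.

Suppose that $M_r\vp(x)\leq M_rw_k(x)-2\e t$. If $\e t>C_{w_k}$, then \eqref{psh_facts} shows that $\vp<w_k-\e t$ on three quarters of $B(x,r)$. Hence $u_j<w_{k,j}-\e t$ on half of $B(x,r)$ for all large $j$. The lower bound of Proposition \ref{potential} passes to the limit, because the kernel of $U_r$ is continuous.
\end{proof}

In the other direction, $w_k$ is asymptotically no more singular than $\vp$ along a subvariety of small codimension. The test functions below are those used for mass concentration in \cite{DP04}.

\begin{proposition}\label{backward}
Let $Y\subsetneq X$ be an irreducible analytic set of codimension $p<m$, and suppose that $0<c<\limsup_k\inf_Y\nu(w_k,\cdot)$. Then $\sup_YM_r\vp\leq-ct$ for all small $r$.
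\end{proposition}

\begin{proof}
Choose $\delta>0$ so that $Y\subset E_{c+4\delta}(w_k)$ for infinitely many $k$. The functions
\[
f_r:=\max(\vp/t+c+\delta,\,0)
\]
are $(m,\omega/t)$-sh and take values in $[0,c+\delta]$. It suffices to show that $\sup_YM_rf_r\to0$.

Fix a compact subset $Y_0$ of the regular part of $Y$ and a constant $L\geq1$, and let $N_r=\{d(\cdot,Y_0)<Lr\}$. We claim that:
\begin{equation}\label{tube}
\lim_{r\to0}r^{-2p}\int_{N_r}f_r\,\omega^n=0.
\end{equation}
Put $\psi=\delta\log(h_Y+\Lambda r^2)$ with $\Lambda\geq1$, so that $-2\delta t\leq\psi\leq0$ for small $r$. On $N_r$ we have $h_Y=O(r^2)$ and $|\p h_Y|=O(r)$, while $\ddbar h_Y$ has $p$ eigenvalues bounded below by a positive constant. Since
\[
\delta^{-1}\ddbar\psi=\frac{\ddbar h_Y}{h_Y+\Lambda r^2}-\frac{\sqrt{-1}\p h_Y\wedge\pbar h_Y}{(h_Y+\Lambda r^2)^2},
\]
we can fix $\Lambda$ so large that $\ddbar\psi$ has $p$ eigenvalues bounded below by a positive multiple of $r^{-2}$ on $N_r$. For $k\geq\delta C_Y$, the form $k\omega+\ddbar\psi$ is semi-positive on $X$. Thus:
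\[
(k\omega+\ddbar\psi)^p\wedge\omega^{n-p}\geq ar^{-2p}\omega^n\quad\text{on }N_r,
\]
where $a>0$ is independent of $k$ and $r$. With $\theta=2k\omega$, the sets $D_j=\{w_{k,j}<u_j+\psi\}$ lie in $\{w_{k,j}\neq u_j\}$, so \eqref{comparison} and \eqref{small_mass} give:
\[
\int_{D_j}(k\omega+\ddbar\psi)^p\wedge\omega^{n-p}\leq\int_{D_j}\theta_{u_j+\psi}^p\wedge\omega^{n-p}\leq\int_{D_j}\theta_{w_{k,j}}^p\wedge\omega^{n-p}\leq Ck^{p-m}.
\]
By Fatou's lemma, $N_r\cap\{w_k<\vp+\psi\}$ has volume at most $Ca^{-1}k^{p-m}r^{2p}$. If $Y\subset E_{c+4\delta}(w_k)$ and $r$ is small, then $w_k\leq-(c+3\delta)t$ on $N_r$ by \eqref{psh_facts}, so this set contains $N_r\cap\{f_r>0\}$. Letting $r\to0$ and then $k\to\infty$ proves \eqref{tube}.

Now let $x\in Y$, and work in a chart containing $B(x,3r_0)$. The mean value inequality for the Laplacian of $\omega$ bounds $M_rf_r(x)$ by $C/t$ plus $C$ times the average of $f_r(x+\xi)$ over $|\xi|<Cr$. Applying Corollary \ref{mean_value} to each translate $Y+\xi$, we get:
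\[
M_rf_r(x)\leq\frac{C_Y}t+\frac C{r^{2n}}\int_{|\xi|<Cr}\int_{Y\cap B(x,2r_0)}f_r(y+\xi)\,\omega^{n-p}(y)\,d\xi.
\]
Split the inner integral according to whether $y\in Y_0$. The volume of $Y$ in any ball of radius $Cr$ is at most $C_Yr^{2n-2p}$. So for a suitable $L$, Fubini's theorem gives:
\[
\sup_YM_rf_r\leq\frac{C_Y}t+C(c+\delta)\int_{Y\setminus Y_0}\omega^{n-p}+\frac{C_Y}{r^{2p}}\int_{N_r}f_r\,\omega^n.
\]
We conclude by using \eqref{tube} and letting $Y_0$ exhaust the regular part of $Y$.
\end{proof}

\subsection{The measure estimate}

The sets $E_b(w_k)$ may have components of dimension $s$, for whose volume we have no bound independent of $k$. To obtain a uniform constant in Theorem \ref{main}(3), we apply Proposition \ref{potential} a second time, to the following regularization of $\vp$. A related sup-convolution is used in \cite{CL26}.

\begin{lemma}\label{regularization}
For $c>0$, the function:
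\[
v_r(x):=\sup_{y\in X}\big[\vp(y)-c\log\big(1+d(x,y)^2/r^2\big)\big]
\]
is continuous and $(m,K_0\omega)$-sh, where $K_0=C(1+c)$. For small $r$, we have $v_r\geq\max(M_r\vp-c\log2,\,-3ct)$. If $x\in E_c(\vp)$, then $\limsup_{r\to0}M_rv_r(x)/t\leq-c$.
\end{lemma}

\begin{proof}
The function $v_r$ is $(c/r)$-Lipschitz. The lower bounds follow by taking $y\in B(x,r)$, or a fixed $y$ at which $\vp$ is finite. If $x\in E_c(\vp)$ and $0<c'<c$, then $\vp\leq c'\log d(x,\cdot)+O(1)$ on $X$. For $z\in B(x,r)$ we have $d(x,y)\leq r(1+d(z,y)/r)$, and so $v_r(z)\leq-c't+O(1)$.

It remains to prove that $v_r$ is $(m,K_0\omega)$-sh. The regularizations of the $u_j$ decrease to $v_r$, so we may assume that $\vp$ is smooth. Given $x$, let $y$ attain the supremum, and let $P$ be parallel transport along a minimizing geodesic from $x$ to $y$. Push this geodesic by the exponential of the parallel field with initial value $\xi$, where $|\xi|$ is small. The Jacobi equation shows that its length grows by a factor of at most $1+C|\xi|^2$. Hence:
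\[
v_r(\exp_x\xi)\geq\vp(\exp_yP\xi)-c\log\big(1+d(x,y)^2/r^2\big)-Cc|\xi|^2,
\]
with equality at $\xi=0$. Call the right side $G_x(\exp_x\xi)$. Since $\omega$ is K\"ahler, $P$ is unitary, and the complex Hessian is the Hermitian part of the Riemannian Hessian. So $(1+Cc)\omega+\ddbar G_x$ lies in the closure of $\Gamma^m(\omega)$ at $x$. The $G_x$ are uniformly bounded in $C^3$, so each is $(m,(2+Cc)\omega)$-sh on a ball about $x$ of a fixed radius. Thus $v_r$ is locally a supremum of such functions, and being continuous it is one itself.
\end{proof}

\begin{proposition}\label{measure_estimate}
Let $b,\e>0$ and $c=b+6\e$. Let $A$ be the union of the components of dimension greater than $s$ of the analytic set $S:=\bigcap_{k\geq k(\e)}E_b(w_k)$. Then:
\[
A\subset E_b(\vp)\quad\text{and}\quad\Ha^{2s}(E_c(\vp)\setminus A)\leq C\e^{-m}.
\]
Moreover, there is a $c_1=c_1(X,\omega)$ such that $\Ha^{2s}(E_c(\vp))\leq Cc^{-m}$ if $c\geq c_1$.
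\end{proposition}

\begin{proof}
The inclusion follows from Proposition \ref{backward}. For $\e'\geq1$ and $k=k(\e')$, we have $\nu(w_k,\cdot)+3\e'\leq c_1\e'$ with a uniform constant $c_1$. If $c\geq c_1$, take $\e'=c/c_1$. Each $x\in E_c(\vp)$ then satisfies $M_r\vp(x)\leq M_rw_k(x)-2\e't$ for small $r$, and Lemmas \ref{forward} and \ref{Frostman} give $\Ha^{2s}(E_c(\vp))\leq Cc^{-m}$.

We may therefore assume that $c\leq c_1$, so that the constant $K_0$ in Lemma \ref{regularization} can be taken to depend only on $(X,\omega)$. Write $S=A\cup Z$, where $Z$ is the union of the remaining components. As $X$ is compact, $S=\bigcap_{k\in I}E_b(w_k)$ for a finite set $I$ of integers $k\geq k(\e)$. Thus $S=E_b(w)$, where $w=\max_{k\in I}w_k$. Let $\kappa$ be given by Lemma \ref{Lojasiewicz} for $w$, and define:
\[
g_r:=-(c-2\e)t+\frac{3c}\kappa\log(h_A+r^2),\qquad G_r:=\{v_r<g_r\}.
\]
Let $\mu_Z$ be the sum of the volume measures of the components of $Z$, with unit masses at isolated points. The measures $\mu_r:=\mu_Z+\sum_{k\in I}\mu_{k,r}$ have mass bounded independently of $r$. We claim that:
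\begin{equation}\label{large_potential}
\inf_{G_r}U_r\mu_r\to\infty\quad\text{as }r\to0.
\end{equation}
Let $r$ be small and $x\in G_r$. There are three cases.

\begin{itemize}
\item If $d(x,A)<r^\kappa$, then $h_A(x)+r^2\leq r^\kappa$. This gives $g_r(x)\leq-3ct\leq v_r(x)$, which is impossible.
\item If $d(x,Z)<r^\kappa$, then $\mu_Z(B(x,\rho))\geq C^{-1}\rho^{2s}$ for $2r^\kappa\leq\rho\leq r_0$, because $\dim Z\leq s$. Hence $U_r\mu_Z(x)\geq C^{-1}\kappa t-C$.
\item If $d(x,S)\geq r^\kappa$, then $M_rw_k(x)\geq-(b+\e)t$ for some $k\in I$. On the other hand, $M_r\vp(x)\leq g_r(x)+c\log2\leq-(b+3\e)t$. So $U_r\mu_{k,r}(x)\geq C^{-1}\e^mt$ by Lemma \ref{forward}.
\end{itemize}
This proves \eqref{large_potential}.

Put $M=2K_0^m\int_X\omega^n$, and fix $K\geq K_0$ so large that every $g_r$ is $K\omega$-psh and Proposition \ref{potential} is available with the parameters $\e/2$ and $M$. Expand $(2K\omega+\ddbar v_r)^m$ in powers of $K_0\omega+\ddbar v_r$. The top power has total mass $M/2$. By \eqref{large_potential} and Corollary \ref{nonconcentration}, applied to $v_r/K_0$, the mass of each lower power on $G_r$ tends to zero. So for small $r$:
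\[
\int_{G_r}(2K\omega+\ddbar v_r)^m\wedge\omega^s\leq M.
\]
Let $\mu_r'$ be the measure given by Proposition \ref{potential} for $f=v_r$ and $g=g_r$.

If $x\in E_c(\vp)\setminus A$, then $g_r\geq-(c-2\e)t-O(1)$ on $B(x,r)$, while $M_rv_r(x)\leq-(c-\e)t$ for small $r$. Hence $v_r\leq g_r-\e t/2$ on $B(x,r)$, and $U_r\mu'_r(x)\geq C^{-1}\e^mt$, for all small $r$. Since $\mu_r'(X)\leq M$ and $M$ depends only on $(X,\omega)$, Lemma \ref{Frostman} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal Y$ be the family of irreducible analytic sets of dimension greater than $s$ which lie in $E_c(\vp)$. Let $A_c$ be the smallest analytic set containing every member of $\mathcal Y$. By minimality, all components of $A_c$ have dimension greater than $s$.

Take $0<b<c$, and let $A$ be given by Proposition \ref{measure_estimate} with $\e=(c-b)/6$. Each $Y\in\mathcal Y$ lies in $A$, since otherwise $Y\setminus A$ would have infinite $\Ha^{2s}$-measure. Thus $A_c\subset A\subset E_b(\vp)$. As $b<c$ is arbitrary, $A_c\subset E_c(\vp)$, which proves (1). Applying (1) at the level $b$ gives $A\subset A_b$, and (3) follows.

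Finally, the analytic sets $A_b$ decrease as $b\nearrow c$, so by compactness they are eventually equal to a single $A_{b_0}$. This set lies in $\bigcap_{b<c}E_b(\vp)=E_c(\vp)$, so it equals $A_c$. Now (2) follows from (3) with $b=b_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constancy}]
Since $\Ha^{2s}(Y)=\infty$, Proposition \ref{measure_estimate} gives $\nu(\vp,Y)\leq c_1$. For each rational $c>\nu(\vp,Y)$, the set $Y\cap A_c(\vp)$ is a proper analytic subset of $Y$. The last assertion of the corollary therefore follows from Theorem \ref{main}(2).

Let $L(x)\geq0$ be the lower limit in the statement. If $0<b<c\leq\nu(\vp,Y)$, then, as in the previous proof, $Y\subset A\subset E_b(w_k)$ for all large $k$. Proposition \ref{backward}, used with $r=2d(z,Y)$, gives $L\geq b$ on $Y$. Hence $L\geq\nu(\vp,Y)$.

Conversely, suprema of $\vp$ over open sets are unchanged by removing the null set $Y$. Since $\vp<0$ and $d(z,Y)\leq d(z,x)$ for $x\in Y$, it follows that $L\leq\nu(\vp,\cdot)$ on $Y$. So $L=\nu(\vp,Y)$ on a dense subset of $Y$. As $L$ is lower semicontinuous, $L\leq\nu(\vp,Y)$ everywhere on $Y$.
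\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Proposition \ref{sharp}]
Write $z=(z',z'')\in\C^m\times\C^s$ and $V=\{z'=0\}$. Choose a smooth function $0\leq\vartheta\leq1$ on $V$ with $\{\vartheta=1\}=F$. Following \cite{CM22}, set:
\[
u=\vartheta(z'')\log|z'|+|z'|^{1/2}
\]
near $V$. Away from $V$, we have:
\[
\ddbar u\geq C^{-1}|z'|^{-3/2}\,\ddbar|z'|^2-C_\vartheta|z'|^{-1}\omega.
\]
The form $\ddbar|z'|^2$ lies in the open cone $\Gamma^m(\omega)$, so $u$ is $m$-sh for small $z'\neq0$. It extends across $V$ as the regularized limit of $u+\e\log|z'|$ as $\e\to0$. If $\zeta$ is a cutoff with small support, equal to $1$ near $V$, then $\vp_1:=\delta\zeta u$ is $(m,\omega)$-sh for small $\delta>0$. We have $\nu(\vp_1,\cdot)=\delta\vartheta$ on $V$ and $\nu(\vp_1,\cdot)=0$ elsewhere, so $E_\delta(\vp_1)=F$.

The function $\vp_N(z):=N^{-2}\vp_1(Nz)$ is again $(m,\omega)$-sh. Its log poles lie on finitely many translates of $V$, so $A_b(\vp_N)=\emptyset$. For $c=\delta N^{-2}$, the set $E_c(\vp_N)$ is the preimage of $F$ under the covering $z\mapsto Nz$, which has degree $N^{2n}$. Its measure is therefore $N^{2n-2s}\Ha^{2s}(F)=(\delta/c)^m\Ha^{2s}(F)$.
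\end{proof}

\begin{remark}
If $2m\leq n$, the exceptional set need not lie in any countable union of proper analytic sets. Indeed, the complex Hessian of $\log|\mathrm{Re}(z_1,\dots,z_{2m})|$ has eigenvalues proportional to $(-1,1,\dots,1,0,\dots,0)$, with $2m-1$ ones. This function is $m$-sh, because $\binom{2m-1}{j}\geq\binom{2m-1}{j-1}$ for $j\leq m$. Cutting it off as above gives a function with log poles along a generic real subtorus of real codimension $2m$, which meets every proper analytic set in an $\Ha^{2s}$-null set.
\end{remark}

\end{document}
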